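\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\pE}{\widetilde{\mathbb{E}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Id}{\mathbb{I}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calZ}{\mathcal{Z}}
\newcommand{\XOR}{\mathsf{XOR}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
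\DeclareMathOperator{\SoS}{SoS}
\DeclareMathOperator{\algval}{algval}
\DeclareMathOperator{\vect}{vec}

\title{Semirandom Fermionic Hamiltonians Are No Harder to Refute\\ than XOR of Half the Arity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kocurek and Nirkhe showed that the ground energy of a Hamiltonian made of $m$ worst-case $k$-local Pauli terms with random signs can be certified to accuracy $\eps$ in classical time $n^{O(\ell)}$ once $m\gtrsim n(n/\ell)^{k/2-1}\log(n)/\eps^4$. We prove that $m\gtrsim n(n/\ell)^{k/2-1}\log(2n/\ell)/\eps^2$ terms suffice for a much larger class, in which the terms are arbitrary Majorana monomials of degree at most $2k+1$. This class contains the $k$-local qubit Hamiltonians and the Sachdev--Ye--Kitaev models on arbitrary hypergraphs.

The proof is a deterministic reduction that loses only a constant factor. We bound the norm of \emph{every} fermionic Hamiltonian of degree at most $2k+1$ by the average optimum of polynomially many classical $k$-$\XOR$ instances that have the same coefficients up to sign. Since $k$-$\XOR$ is itself a special case, the two semirandom refutation problems are equivalent. Our main tool is a dimension-free quantum de Finetti theorem for variances, which requires only three exchangeable systems.
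\end{abstract}

\tableofcontents

\section{Introduction}

Estimating the ground energy of a local Hamiltonian is intractable in the worst case, so much attention has gone to disordered models. The standard examples are quantum spin glasses for qubits and the Sachdev--Ye--Kitaev (SYK) model for fermions. Their energy is predictable with high probability. The algorithmic task that remains is \emph{refutation}: output an energy bound that is valid for every input and nearly tight for most inputs.

Kocurek and Nirkhe \cite{KN25} gave a refutation algorithm for qubits in the semirandom setting, where the terms are worst-case $k$-local Pauli operators and only the coefficients are random. Their main theorem certifies maximum energy at most $\frac12+\eps$ in time $n^{O(\ell)}$ when the number of terms is
\begin{equation}\label{eq:KN}
\Omega(n)\cdot (n/\ell)^{k/2-1}\cdot\log(n)\cdot\eps^{-4}.
\end{equation}
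The SYK model motivates their work but lies outside their theorem, since its terms are not local on qubits. We study a model that contains both.

\begin{definition}[Fermionic $\XOR$]
Let $\gamma_1,\dots,\gamma_n$ be Majorana operators, that is, Hermitian operators with $\gamma_i\gamma_j+\gamma_j\gamma_i=2\delta_{ij}\Id$. For $S\subseteq[n]$, let $\gamma_S$ be the product of the $\gamma_i$, $i\in S$, in increasing order, and let $\Gamma_S=\ii^{\binom{|S|}{2}}\gamma_S$. An instance $\calI=(\calH,\{b_S\}_{S\in\calH})$ of \emph{degree $q$} consists of a multihypergraph $\calH$ on $[n]$ with edges of size at most $q$, and a real coefficient for each edge. It defines the Hamiltonian
\[
H_\calI=\frac1{|\calH|}\sum_{S\in\calH}\frac{\Id+b_S\Gamma_S}{2}.
\]
The instance is \emph{semirandom} if $\calH$ is worst-case and the $b_S$ are independent uniform signs or independent standard Gaussians.
\end{definition}

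To recover qubits, give each qubit three modes $\gamma,\gamma',\gamma''$ and represent $X,Y,Z$ by $-\ii\gamma'\gamma''$, $-\ii\gamma''\gamma$, $-\ii\gamma\gamma'$. These satisfy the Pauli relations, so the representation preserves spectra. It sends a Pauli operator of weight $k$ to some $\pm\Gamma_S$ with $|S|=2k$. Thus the models of \cite{KN25} are instances of degree $2k$ on $3n$ modes. They are very special ones: they use $O(n^k)$ of the $\Theta(n^{2k})$ monomials, and the modes in each term come in pairs belonging to one site.

\subsection{Main results}

Throughout, $k$ is fixed, and $C_k$ denotes a constant that depends only on $k$ and may change between occurrences. We state the results for the maximum energy. Negating the coefficients gives the ground energy.

\subsubsection*{Refutations of semirandom fermionic Hamiltonians}

A Kikuchi matrix indexed by Majorana monomials treats a term of degree $2k$ as a constraint of arity $2k$, which corresponds to about $n(n/\ell)^{k-1}$ terms. Our first theorem shows that the qubit exponent $k/2-1$ holds for every support.

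\begin{theorem}[Refutation]\label{thm:main}
Fix $k\ge2$ and let $1\le\ell\le n/2$ be an integer. There is a deterministic classical algorithm that takes a fermionic $\XOR$ instance $\calI$ of degree $2k+1$ on $n$ modes, runs in time $n^{O_k(\ell)}$ times a polynomial in the input length, and outputs a number $\algval(H_\calI)$ with the following guarantees.
\begin{enumerate}
\item $\algval(H_\calI)\ge\lambda_{\max}(H_\calI)$ for every instance.
\item If $\eps\in(0,\frac12)$, the instance is semirandom, and
\[
|\calH|\ \ge\ C_k\, n\left(\frac n\ell\right)^{k/2-1}\log\left(\frac{2n}{\ell}\right)\eps^{-2},
\]
then $\algval(H_\calI)\le\frac12+\eps$ with probability at least $1-e^{-n}$.
\end{enumerate}
For $k=2$, the same guarantees hold in polynomial time whenever $|\calH|\ge C_2\,n\eps^{-2}$.
\end{theorem}

For example, three-body fermionic interactions (degree six) on any hypergraph can be refuted in polynomial time from $O(n^{3/2}\log(n)/\eps^2)$ terms. In the qubit case, the theorem replaces $\log(n)\,\eps^{-4}$ in \eqref{eq:KN} by $\log(2n/\ell)\,\eps^{-2}$. (For even $k$, the proof in \cite{KN25} already gives $\eps^{-2}$.)

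\subsubsection*{A constant-factor reduction to classical XOR}

Theorem~\ref{thm:main} rests on an inequality that holds for all coefficients. Take Boolean variables $y^{(t)}_i\in\{\pm1\}$, for $t\in[k]$ and $i\in[n]$. A \emph{$k$-shadow} $\chi$ of $\calH$ assigns to each edge $S$ a signed monomial $\chi_S(y)=\pm y^{(1)}_{i_1}\cdots y^{(k)}_{i_k}$.

\begin{theorem}[Reduction]\label{thm:reduction}
Fix $k\geq1$. From a multihypergraph $\calH$ on $[n]$ with edges of size at most $2k+1$, one can compute in polynomial time a distribution $\calD$ over $n^{O_k(1)}$ many $k$-shadows such that, for every $b\in\R^\calH$,
\begin{equation}\label{eq:reduction}
\Big\|\sum_{S\in\calH}b_S\Gamma_S\Big\|\ \le\ C_k\,\E_{\chi\sim\calD}\,\max_y\Big|\sum_{S\in\calH}b_S\chi_S(y)\Big|.
\end{equation}
\end{theorem}

The distribution does not depend on $b$. Each shadow of a semirandom Hamiltonian is therefore a semirandom $k$-$\XOR$ instance with the same number of terms, and any classical algorithm can be used as a black box.

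\begin{corollary}[Black-box transfer]\label{cor:transfer}
Suppose an algorithm outputs an upper bound on $\max_y|f(y)|$ for every sum $f$ of $m$ signed monomials of degree $k$ in $kn$ Boolean variables. Suppose that, for every choice of monomials, the bound is at most $\eps m$ with probability $1-\delta$ over uniform signs. Then $n^{O_k(1)}$ calls to it certify $\lambda_{\max}(H_\calI)\le\frac12+C_k\eps$ with probability at least $1-\delta/\eps$, for every instance of degree $2k+1$ with $n$ modes, $m$ terms and uniform signs.
\end{corollary}

Conversely, $k$-$\XOR$ is the diagonal case of the qubit model. So the two problems are equivalent, up to constant factors in $n$ and $\eps$ and polynomial overhead in time. In particular, the exponent $k/2-1$ cannot be lowered without lowering it for random $k$-$\XOR$, where it is optimal for Sum-of-Squares \cite{KMOW17,ZRL26}.

We do not remove the factor $\log(2n/\ell)$ for $k\ge3$. It enters only through our classical bound, and Corollary~\ref{cor:transfer} transfers any improvement of that bound. Also, our algorithm solves classical semidefinite programs. We do not claim that its certificate is a low-degree non-commutative Sum-of-Squares proof.

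\subsubsection*{A de Finetti theorem for variances}

The reduction uses the following theorem. We write $\sigma(B)$ for the expectation of $B$ in the state $\sigma$, set $\Var_\sigma(B)=\sigma(B^\dagger B)-|\sigma(B)|^2$, and let $B_r$ denote $B$ acting on the $r$th tensor factor.

\begin{theorem}[Three copies control all variances]\label{thm:definetti}
There is an absolute constant $C_0$ with the following property. Let $\calK$ be a finite-dimensional Hilbert space and let $\omega$ be a permutation-invariant state on $\calK^{\otimes3}$. Then there is a finitely supported random state $\sigma$ on $\calK$ such that $\E\sigma$ is the one-system marginal of $\omega$ and, for all Hermitian $B$,
\[
\E\Var_\sigma(B)\ \le\ C_0\big(\omega(B_1^2)-\omega(B_1B_2)\big).
\]
\end{theorem}

Two copies are not enough. For an EPR pair the right side vanishes at both $B=X$ and $B=Z$, and no state has zero variance for both.

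\subsection{Proof overview}

\subsubsection*{Removing two modes for the price of one variable}

For qubits, an inequality like \eqref{eq:reduction} follows because a constant amount of noise makes every state a mixture of product states. The usual fermionic substitutes for product states are Gaussian states, but they miss the SYK energy by a factor of order $\sqrt n$ \cite{HO22}. We instead remove modes from the terms one block at a time.

Write a Hamiltonian of even degree as $\sum_i\gamma_iF_i$. Its energy in a state $\sigma$ is at most $\sum_i\sigma(F_i^\dagger F_i)^{1/2}$. Since $F_i$ has odd degree, disjoint pairs of its terms anticommute and cancel in $F_i^\dagger F_i$. What remains is controlled by the squares of the derivatives $\partial_JF_i$, obtained by deleting a nonempty set $J$ of modes.

Suppose we could replace the second moment of each derivative by its squared mean. Only odd $|J|$ would contribute, and Khintchine's inequality would bound the energy by the norm of $\sum_iy_i\sum_Js_J\partial_JF_i$, with random signs $s_J$ and worst-case signs $y_i$. Each term would lose at least two modes and gain one Boolean variable. After $k$ rounds we would have a $k$-$\XOR$ instance.

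\subsubsection*{Replacing second moments by means}

The replacement requires states with small variances. We send each mode at random to one of three copies of the system and apply Theorem~\ref{thm:definetti}. Two copies disagree about a polynomial only through its overlapping terms. Hence the noisy state is a mixture of states in which the variance of every polynomial is controlled by its derivatives. These have lower degree, so finitely many repetitions remove the error.

To prove Theorem~\ref{thm:definetti}, we turn a symmetric state on $3h$ systems into one on $6h$ systems by approximately cloning blocks of $h$ systems. This multiplies the disagreement between two systems by $1+O(1/h)$. The product of these factors over $h=1,2,4,\dots$ converges, so we can double forever and apply the usual de Finetti theorem in the limit.

\subsection{Related work}

\paragraph{Classical CSP refutation.}
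Kikuchi matrices were introduced in \cite{WEM19} and applied to semirandom instances in \cite{GKM22,HKM23}. Our classical bound follows those works. In particular, we take from them the degree regularization and, for odd arity, the decomposition, Cauchy--Schwarz step and edge deletion. Schmidhuber and Hastings \cite{SH26} obtained the tradeoff with no logarithm and with dependence $\eps^{-2}$ for \emph{uniformly random} supports. Zhu, Ren and Liu \cite{ZRL26} proved the matching Sum-of-Squares lower bound at fixed $\eps$, sharpening \cite{KMOW17}. Shadows have worst-case supports, so the theorem of \cite{SH26} does not apply to them.

\paragraph{Fermionic Hamiltonians.}
Hastings and O'Donnell \cite{HO22} certify the energy of the dense degree-four SYK model within a constant factor. The splitting $\sum_i\gamma_iF_i$ and the cancellation in $F_i^\dagger F_i$ come from their argument. Basu, Kothari and Midha \cite{BKM26} estimate the norm of SYK models on complete and random hypergraphs. We know of no earlier refutation tradeoff for worst-case fermionic supports.

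The closest structural results are those of \cite{KGKB24,JJSW25}. They fractionally cover a family of Majorana monomials by a number of commuting families that is polynomial in the size of its largest anticommuting subfamily. In our application that size would be about $\eps^{-2}$, so that route would lose a power of $1/\eps$. Theorem~\ref{thm:reduction} is instead a constant-factor bound, like the product-state bounds for qubits in \cite{Lie73,BGKT19}.

\paragraph{De Finetti theorems and cloning.}
The standard finite de Finetti theorems need a number of systems that grows with the dimension \cite{CKMR07,BH13}. Theorem~\ref{thm:definetti} avoids this by controlling only variances. Our cloning map is the Petz recovery map \cite{Pet86}. Repeated recovery was used to build symmetric extensions in \cite{LW18}, and the link between unlimited cloning and measurement appears in \cite{BA06}. Our estimates on canonical purifications are similar to ones used in quantum optimal transport \cite{DPT21} and for almost synchronous correlations \cite{Vid22}.

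\subsection{Structure of the paper}

Section~\ref{sec:prelim} collects notation and standard facts. Section~\ref{sec:definetti} proves Theorem~\ref{thm:definetti}. Section~\ref{sec:reduction} proves Theorem~\ref{thm:reduction} and Corollary~\ref{cor:transfer}. Section~\ref{sec:certify} proves Theorem~\ref{thm:main}, with the classical bound for odd $k$ deferred to Appendix~\ref{sec:odd}.

\section{Preliminaries}\label{sec:prelim}

We write $\|\cdot\|$ for the operator norm and $\|\cdot\|_F$ for the Frobenius norm. Vectors carry the Euclidean norm, and logarithms are natural.

\subsection{Majorana operators}

Let $\calC_n$ be the $C^*$-algebra with basis $\{\gamma_S\}_{S\subseteq[n]}$. Its normalized trace $\tau$ satisfies $\tau(\gamma_S)=0$ for $S\ne\varnothing$. Adding unused modes does not change norms. The monomials of even degree span a subalgebra $\calA_n$, which for odd $n$ is a full matrix algebra of size $2^{(n-1)/2}$. A \emph{fermionic state} is a state on $\calA_n$. We set it to zero on monomials of odd degree.

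A \emph{real form of degree $d$} is an element $F=\sum_{|S|=d}F_S\gamma_S$ with real $F_S$. For such a form $\ii^{\binom d2}F$ is Hermitian. For $J\subseteq[n]$ and $j\ge0$, define
\[
\partial_JF=\gamma_J^\dagger\sum_{S\supseteq J}F_S\gamma_S,
\qquad
D_j(F)=\sum_{|J|=j}(\partial_JF)^\dagger\,\partial_JF\succeq0 .
\]
Then $\partial_JF$ is a real form of degree $d-|J|$. Moreover $\partial_{J'}\partial_JF$ equals $\pm\partial_{J\cup J'}F$ if $J\cap J'=\varnothing$, and is zero otherwise. Hence
\begin{equation}\label{eq:Dj}
D_j(F)=\sum_{S,T}\binom{|S\cap T|}{j}F_SF_T\,\gamma_S^\dagger\gamma_T,
\qquad
\sum_{|J|=j}D_{j'}(\partial_JF)=\binom{j+j'}{j}D_{j+j'}(F).
\end{equation}

\subsection{Sum-of-Squares hierarchy}

A degree-$D$ pseudo-expectation is a linear functional $\pE$ on polynomials of degree at most $D$ on the Boolean cube such that $\pE[1]=1$ and $\pE[p^2]\ge0$ whenever $\deg p\le D/2$. We use the two-sided value $\SoS_D(p)=\max_{\pE}|\pE[p]|$. It is a seminorm, it is at least $\max_y|p(y)|$, and it equals $1$ on monomials. On $N$ variables, semidefinite programming approximates it in time $N^{O(D)}$ times a polynomial in the input length and the number of bits of accuracy.

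The form $(p,q)\mapsto\pE[pq]$ is a semi-inner product in which monomials are unit vectors. This gives the following standard bound.

\begin{fact}\label{fact:kikuchi}
Let $M$ be a real matrix whose rows $U$ and columns $V$ carry monomials $y_U,y_V$ of degree at most $D/2$. For all positive diagonal matrices $\Lambda,\Lambda'$,
\[
\SoS_D\Big(\sum_{U,V}M(U,V)\,y_Uy_V\Big)\le\big\|\Lambda^{-1/2}M\Lambda'^{-1/2}\big\|\sqrt{\tr\Lambda\cdot\tr\Lambda'}.
\]
\end{fact}

\subsection{Probabilistic tools}

\begin{fact}[Finite de Finetti theorem \cite{CKMR07}]\label{fact:ckmr}
The two-system marginal of a permutation-invariant state on $\calK^{\otimes N}$ is within trace distance $O((\dim\calK)^2/N)$ of the convex hull of the states $\sigma\otimes\sigma$.
\end{fact}

\begin{fact}[Matrix Gaussian series {\cite[Theorem 4.1.1]{Tro15}}]\label{fact:tropp}
Let $M_a$ be real $N\times N'$ matrices and let $g_a$ be independent standard Gaussians. If $\sum_aM_aM_a^\top$ and $\sum_aM_a^\top M_a$ have norm at most $v$, then $\E\|\sum_ag_aM_a\|\le\sqrt{2v\log(N+N')}$.
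\end{fact}

\begin{fact}[Khintchine's inequality]\label{fact:khintchine}
If $s_1,\dots,s_N$ are $4$-wise independent uniform signs, then $\|v\|\le\sqrt3\,\E|\sum_js_jv_j|$ for all $v\in\R^N$.
\end{fact}

Indeed, the sum has second moment $\|v\|^2$ and fourth moment at most $3\|v\|^4$, and H\"older's inequality applies. Such signs have an explicit sample space of size $N^{O(1)}$ \cite{ABI86}.

\section{A Dimension-Free de Finetti Theorem for Variances}\label{sec:definetti}

In this section we prove Theorem~\ref{thm:definetti}. We identify states with density matrices and denote marginals by subscripts.

\subsection{Step 1: Cloning one of three exchangeable systems}

An observable that can be predicted from another system nearly commutes with the square root of its own state.

\begin{lemma}\label{lem:skew}
Let $\omega$ be a state on two systems $Q,R$, and let $X$ on $Q$ and $Y$ on $R$ be Hermitian. Then
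$\|X\sqrt{\omega_Q}-\sqrt{\omega_Q}X\|_F^2\le2\,\omega((X-Y)^2)$.
\end{lemma}

\begin{proof}
Enlarge $R$ so that $\dim R\ge\dim Q$ and $\omega$ is pure, with Schmidt decomposition $\psi=\sum_i\lambda_i|i\rangle|i\rangle$. Here $i$ runs over a basis of $Q$ and $\lambda_i\ge0$. The coefficient of $|i\rangle|j\rangle$ in $(X-Y)\psi$ is $e_{ij}=\lambda_jX_{ij}-\lambda_iY_{ji}$. Since $X$ and $Y$ are Hermitian,
\[
\lambda_je_{ij}-\lambda_i\overline{e_{ji}}=(\lambda_j^2-\lambda_i^2)X_{ij}.
\]
Thus $|(\lambda_j-\lambda_i)X_{ij}|\le\max(|e_{ij}|,|e_{ji}|)$. Square and sum over $i,j$.
\end{proof}

\begin{lemma}[Cloning]\label{lem:clone}
Let $\omega$ be a permutation-invariant state on three systems $P,Q,R$. There are a system $E$ and an isometry $V:P\to PQE$ such that $V\omega_PV^\dagger$ has marginal $\omega_{PQ}$ on $PQ$ and, for every Hermitian $X$ on one system,
\[
\|(X_PV-VX)\sqrt{\omega_P}\|_F\le4\delta,\qquad
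\|(X_QV-VX)\sqrt{\omega_P}\|_F\le4\delta,
\]
where $\delta^2=\omega((X_P-X_Q)^2)$.
\end{lemma}

\begin{proof}
Write $\vect(M)=\sum_{i,j}M_{ij}|i\rangle|j\rangle$, and consider the purifications $\phi=\vect(\sqrt{\omega_P})$ on $PP'$ and $\psi=\vect(\sqrt{\omega_{PQ}})$ on $PQP'Q'$. Both have marginal $\omega_P^\top$ on $P'$. So there is an isometry $V:P\to PQQ'$ with $V\phi=\psi$. This gives the first claim, with $E=Q'$.

Let $K=X_P-X^\top_{P'}$, so that $K\vect(M)=\vect(X_PM-MX_P)$. Apply Lemma~\ref{lem:skew} with $Y=X_R$, first to the pair of systems $(P,R)$ and then to the pair $(PQ,R)$. This gives $\|K\phi\|\le\sqrt2\delta$ and $\|K\psi\|\le\sqrt2\delta$. Since $V$ commutes with $X^\top_{P'}$,
\[
(X_PV-VX)\phi=K\psi-VK\phi,
\]
which has norm at most $2\sqrt2\delta$. Replacing $X_P$ on the left by $X_Q$ adds the vector $(X_Q-X_P)\psi$, which has norm $\delta$. Finally, $1+2\sqrt2<4$.
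\end{proof}

\subsection{Step 2: Doubling the number of systems}

For a permutation-invariant state $\omega$ and Hermitian $B$, let $v_\omega(B)=\omega(B_1^2)-\omega(B_1B_2)\ge0$.

\begin{lemma}[Doubling]\label{lem:double}
For every permutation-invariant state $\omega$ on $\calK^{\otimes3h}$ there is a permutation-invariant state $\omega'$ on $\calK^{\otimes6h}$ with the same one-system marginal such that $v_{\omega'}(B)\le(1+80/h)\,v_\omega(B)$ for all Hermitian $B$.
\end{lemma}

\begin{proof}
Split the systems into three blocks of size $h$, and let $V$ be the isometry that Lemma~\ref{lem:clone} gives for these blocks. Apply $W=V\otimes V\otimes V$ to a purification $\Psi$ of $\omega$. This produces six blocks, each with the same marginal as an original block. Discard all other registers and permute the $6h$ systems uniformly at random. The result $\omega'$ has the required marginal and does not depend on $B$.

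Fix $B$, and put $v=v_\omega(B)$, $c=\omega(B_1B_2)$ and $X=B_1+\dots+B_h$. On any old or new block, $X^2$ has expectation $hv+h^2c$. For two old blocks, the product of their copies of $X$ has expectation $h^2c$. Hence $\delta^2=2hv$ in Lemma~\ref{lem:clone}.

If a new block $p$ comes from the old block $\hat p$, that lemma gives $\|(X_pW-WX_{\hat p})\Psi\|\le4\delta$, because this norm depends only on the marginal of $\Psi$ on $\hat p$. So any two distinct new blocks $p,q$ satisfy
\[
\|(X_p-X_q)W\Psi\|\le4\delta+\delta+4\delta=9\delta .
\]
Let $c_{pq}$ be the average expectation of $B\otimes B$ over pairs with one system in $p$ and one in $q$. Squaring the last inequality gives
\[
2hv+2h^2(c-c_{pq})\le81\cdot2hv,
\]
so $c_{pq}\ge c-80v/h$. The number $\omega'(B_1B_2)$ is a convex combination of $c$ and the $c_{pq}$, while $\omega'(B_1^2)=\omega(B_1^2)$. The claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:definetti}]
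Apply Lemma~\ref{lem:double} with $h=1,2,4,\dots$. All the resulting states $\omega^{(j)}$ have the same one-system marginal. They satisfy $v_{\omega^{(j)}}(B)\le C_0v_\omega(B)$ for all Hermitian $B$, where
\[
C_0=\prod_{j\ge0}\big(1+80\cdot2^{-j}\big)<\infty.
\]
Take a limit point of their two-system marginals. The convex hull of the states $\sigma\otimes\sigma$ is compact, so by Fact~\ref{fact:ckmr} the limit point equals $\E[\sigma\otimes\sigma]$ for a finitely supported random state $\sigma$. Its one-system marginal is $\E\sigma$, and its value of $v(B)$ is $\E\Var_\sigma(B)$. Both claims pass to the limit.
\end{proof}

\section{Reducing Fermionic Hamiltonians to Classical XOR}\label{sec:reduction}

In this section we prove Theorem~\ref{thm:reduction}. In Steps 1 and 2 we assume that $n$ is odd, adding an unused mode if necessary. Constants $C_d$ depend only on $d$.

\subsection{Step 1: Decomposing a noisy state}

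\begin{lemma}\label{lem:decomp}
For every fermionic state $\rho$ there is a finitely supported random fermionic state $\sigma$ such that:
\begin{enumerate}
\item $\E\sigma(\gamma_S)=3^{-|S|}\rho(\gamma_S)$ for all $S$;
\item for every $d$ and every real form $F$ of degree $d$,
\[
\E\Var_\sigma(F)\le C_02^d\sum_{j=1}^d\rho(D_j(F)).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\rho=\tau(\hat\rho\,\cdot)$ with $\hat\rho\in\calA_n$ positive semidefinite. Name the generators of $\calC_{3n}$ as $\gamma_i^{(r)}$, for $i\in[n]$ and $r\in[3]$. Each $\kappa\in[3]^n$ defines a trace-preserving embedding $\iota_\kappa:\calC_n\to\calC_{3n}$ by $\gamma_i\mapsto\gamma_i^{(\kappa_i)}$. The three copies of $\calA_n$ in $\calC_{3n}$ commute, so for uniform $\kappa$ the formula
\[
\omega(A\otimes B\otimes C)=\E_\kappa\,\tau\big(\iota_\kappa(\hat\rho)\,A^{(1)}B^{(2)}C^{(3)}\big)
\]
defines a state on $\calA_n^{\otimes3}$. It is permutation-invariant, since permuting the three copies preserves $\tau$ and $\E_\kappa\iota_\kappa(\hat\rho)$.

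A monomial contributes for a given $\kappa$ only if all its generators lie in the image of $\iota_\kappa$. Therefore, for sets $S,T$ of even size,
\begin{equation}\label{eq:routing}
\omega(\gamma_S\otimes\Id\otimes\Id)=3^{-|S|}\rho(\gamma_S),\qquad
\omega(\gamma_S^\dagger\otimes\gamma_T\otimes\Id)=\mathbf 1\{S\cap T=\varnothing\}\,3^{-|S|-|T|}\rho(\gamma_S^\dagger\gamma_T).
\end{equation}
Since $\calA_n$ is a full matrix algebra, Theorem~\ref{thm:definetti} applies to $\omega$. Let $\sigma$ be the random state it gives. Item 1 follows from \eqref{eq:routing}.

Let $F$ be a real form of degree $d$. By item 1,
\[
\E\sigma(F^\dagger F)=\sum_{S,T}3^{2|S\cap T|-2d}F_SF_T\,\rho(\gamma_S^\dagger\gamma_T).
\]
Let $v$ be the part of this sum in which $S\cap T\ne\varnothing$. We claim that $\E\Var_\sigma(F)\le C_0v$.

If $d$ is even, take $B=\ii^{\binom d2}F$. By \eqref{eq:routing}, the disjoint pairs sum to $\omega(B_1B_2)$. So $v=v_\omega(B)$, and the claim is Theorem~\ref{thm:definetti}. If $d$ is odd, then $\gamma_S^\dagger\gamma_T+\gamma_T^\dagger\gamma_S=0$ for disjoint $S,T$. The disjoint pairs cancel, and $\E\Var_\sigma(F)=\E\sigma(F^\dagger F)=v$.

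It remains to bound $v$. Let $\varphi(0)=0$ and $\varphi(r)=3^{2r-2d}$ for $1\le r\le d$. Newton's interpolation formula gives $\varphi(r)=\sum_{j=1}^dc_j\binom rj$ on $\{0,\dots,d\}$, where $c_j=\sum_{r=0}^j(-1)^{j-r}\binom jr\varphi(r)$ satisfies $|c_j|\le2^j$. By \eqref{eq:Dj}, $v=\sum_{j=1}^dc_j\,\rho(D_j(F))$. Each $\rho(D_j(F))$ is nonnegative, so item 2 follows.
\end{proof}

\subsection{Step 2: Trading an even block of modes for one Boolean variable}

\begin{lemma}\label{lem:peel}
Let $H$ be a real form of even degree $d\ge2$. Write $H=\sum_i\gamma_iF_i$, where $F_i=\sum_{S:\min S=i}H_S\gamma_{S\setminus\{i\}}$. Let $(s_J)_{|J|<d}$ be $4$-wise independent uniform signs. Then
\[
\|H\|\le C_d\sum_{\substack{j<d\\ j\text{ odd}}}\E_s\max_{y\in\{\pm1\}^n}\Big\|\sum_iy_i\sum_{|J|=j}s_J\,\partial_JF_i\Big\| .
\]
\end{lemma}

\begin{proof}
Choose a fermionic state $\sigma_0$ with $|\sigma_0(H)|=\|H\|$. For $t=1,\dots,d$, draw $\sigma_t$ by applying Lemma~\ref{lem:decomp} to $\sigma_{t-1}$. For $0\le j<d$, put
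\[
a_{i,j}(t)=\E\sqrt{\sigma_t(D_j(F_i))},\qquad
\mu_{i,j}(t)=\E\Big(\sum_{|J|=j}|\sigma_t(\partial_JF_i)|^2\Big)^{1/2}.
\]
Item 1 of that lemma and the Cauchy--Schwarz inequality give
\begin{equation}\label{eq:start}
3^{-d^2}\|H\|=|\E\sigma_d(H)|\le\sum_i\E|\sigma_d(\gamma_iF_i)|\le\sum_ia_{i,0}(d).
\end{equation}

Next, split second moments into means and variances:
\[
\sigma_t(D_j(F_i))=\sum_{|J|=j}|\sigma_t(\partial_JF_i)|^2+\sum_{|J|=j}\Var_{\sigma_t}(\partial_JF_i).
\]
By item 2 of Lemma~\ref{lem:decomp} and \eqref{eq:Dj}, the expectation of the last sum given $\sigma_{t-1}$ is at most $C_d\sum_{j'>j}\sigma_{t-1}(D_{j'}(F_i))$. The square root is subadditive and concave, so for $t\ge1$,
\[
a_{i,j}(t)\le\mu_{i,j}(t)+C_d\sum_{j<j'<d}a_{i,j'}(t-1).
\]
Iterate this inequality starting from $(j,t)=(0,d)$. Each step lowers $t$ by one and raises $j$ by at least one, and the sum is empty at $j=d-1$. So the iteration ends before $t=0$. Also $\mu_{i,j}(t)=0$ for even $j$, since $\partial_JF_i$ then has odd degree. With \eqref{eq:start}, this gives
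\begin{equation}\label{eq:means}
\|H\|\le C_d\sum_{t=1}^d\sum_{j\text{ odd}}\sum_i\mu_{i,j}(t).
\end{equation}

Finally, fix an odd $j$ and a state $\sigma$. The forms $\partial_JF_i$ with $|J|=j$ have the same degree, so the numbers $\sigma(\partial_JF_i)$ are real multiples of one common phase. Fact~\ref{fact:khintchine} gives
\begin{align*}
\sum_i\Big(\sum_{|J|=j}|\sigma(\partial_JF_i)|^2\Big)^{1/2}
&\le\sqrt3\,\E_s\sum_i\Big|\sigma\Big(\sum_{|J|=j}s_J\partial_JF_i\Big)\Big|\\
&=\sqrt3\,\E_s\max_y\Big|\sigma\Big(\sum_iy_i\sum_{|J|=j}s_J\partial_JF_i\Big)\Big|.
\end{align*}
Bound $|\sigma(\cdot)|$ by the operator norm, and substitute into \eqref{eq:means} with $\sigma=\sigma_t$.
\end{proof}

\subsection{Step 3: Building the shadows}

\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
First suppose that all edges have the same size $d$. Then we may replace $\Gamma_S$ by $\gamma_S$ in \eqref{eq:reduction}.

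\emph{Even $d\le2k$.} We use induction on $k\ge0$. If $d=0$, take a single shadow with all $\chi_S$ equal. Otherwise, let $P\subseteq\{2,\dots,d\}$ have odd size. For an edge $S=\{i_1<\dots<i_d\}$, put
\[
J_P(S)=\{i_p:p\in P\},\qquad S_P=S\setminus(\{i_1\}\cup J_P(S)),
\]
and define the sign $e_P(S)$ by $\gamma_{J_P(S)}^\dagger\gamma_{S\setminus\{i_1\}}=e_P(S)\gamma_{S_P}$. Lemma~\ref{lem:peel} and the triangle inequality give
\begin{equation}\label{eq:step}
\Big\|\sum_{S\in\calH}b_S\gamma_S\Big\|\le C_d\,\E_P\,\E_s\max_{y^{(k)}}\Big\|\sum_{S\in\calH}b_S\,e_P(S)\,s_{J_P(S)}\,y^{(k)}_{\min S}\;\gamma_{S_P}\Big\|,
\end{equation}
where $P$ is uniform among the sets of odd size.

The sets $S_P$ all have the same even size, at most $2(k-1)$. Let $\calD_P$ be the distribution over $(k-1)$-shadows that induction gives for the multihypergraph $(S_P)_{S\in\calH}$. It does not depend on the coefficients, so we may apply it inside \eqref{eq:step} for every $s$ and $y^{(k)}$. Moving the maximum over $y^{(k)}$ inside the expectation over $\calD_P$ only increases the bound. This proves \eqref{eq:reduction} for the random shadow
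\[
\chi_S=e_P(S)\,s_{J_P(S)}\,y^{(k)}_{\min S}\,\chi'_S,\qquad\chi'\sim\calD_P .
\]
Each of the at most $k$ levels uses an explicit sample space of size $n^{O_k(1)}$.

\emph{Odd $d\le2k+1$.} Multiply on the left by a new mode $\gamma_0$, which preserves the norm, and apply \eqref{eq:step} in degree $d+1$. Every edge now has minimum $0$. So the Boolean variable in \eqref{eq:step} is a global sign and can be dropped. The remaining sets lie in $[n]$ and have even size at most $2k$, and the even case applies to them.

\emph{Mixed sizes.} For each $d\le2k+1$, draw an independent shadow of the edges of size $d$ and multiply it by an independent uniform sign $\xi_d$. If $f_d$ is the polynomial of the $d$th shadow, convexity gives $\E_\xi\max_y|\sum_{d'}\xi_{d'}f_{d'}|\ge\max_y|f_d|$ for every $d$. The triangle inequality now gives \eqref{eq:reduction}, with an extra factor $2k+2$.
\end{proof}

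\begin{proof}[Proof of Corollary~\ref{cor:transfer}]
Run the algorithm on every shadow, cap each output at the trivial bound $m$, and substitute the outputs into \eqref{eq:reduction}. Each output exceeds $\eps m$ with probability at most $\delta$. By Markov's inequality, with probability at least $1-\delta/\eps$ such shadows have $\calD$-measure at most $\eps$. The average output is then at most $2\eps m$.
\end{proof}

\section{Certifying Semirandom Fermionic Hamiltonians}\label{sec:certify}

It remains to refute the shadows. From now on write
\[
\eta=\ell/n,\qquad L=\ell\log(2n/\ell)\geq\ell,\qquad \SoS=\SoS_{4k\ell}.
\]
Note that $L\eta^{-k/2}=n(n/\ell)^{k/2-1}\log(2n/\ell)\ge n$.

\begin{proposition}\label{prop:classical}
Let $k\ge2$ and let $f=\sum_aw_ag_a\chi_a$, where each $\chi_a$ has the form $\pm y^{(1)}_{i_1}\cdots y^{(k)}_{i_k}$, the $w_a$ are real, and the $g_a$ are independent uniform signs or independent standard Gaussians. Then
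\[
\E\SoS(f)\le C_k\|w\|\sqrt{L\eta^{-k/2}}.
\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main} from Proposition~\ref{prop:classical}]
Let $m=|\calH|$, let $C$ be the constant in \eqref{eq:reduction}, and put
\[
R(b)=C\,\E_{\chi\sim\calD}\SoS\Big(\sum_{S\in\calH}b_S\chi_S\Big).
\]
The algorithm computes a number $\hat R\in[R(b),R(b)+1]$ and outputs $\frac12+\hat R/(2m)$. Theorem~\ref{thm:reduction} gives the running time and item 1.

For item 2, Proposition~\ref{prop:classical} and the hypothesis on $m$ give $\E R\le\eps m/2$. The function $R$ is a seminorm with $R(b)\le C\|b\|_1\le C\sqrt m\,\|b\|$. McDiarmid's inequality for signs, or Gaussian concentration, gives
\[
\Pr[R>\E R+\eps m]\le\exp\big(-\eps^2m/(2C^2)\big)\le e^{-n}.
\]
Outside this event $\hat R\le2\eps m$, as required.

For $k=2$, take $\ell=1$. Each shadow is a bilinear form $f$, so $\SoS(f)\le K_G\max_y|f(y)|$ by Grothendieck's inequality, with $K_G$ an absolute constant (see \cite{AN06}). A union bound over the $4^n$ assignments gives $\E\max_y|f(y)|=O(\sqrt{nm})$. The rest of the argument is unchanged.
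\end{proof}

\subsection{Kikuchi matrices and the case of even $k$}\label{sec:even}

In proving Proposition~\ref{prop:classical} we may take the $g_a$ to be Gaussian, since Jensen's inequality bounds the expectation for signs by $\sqrt{\pi/2}$ times the Gaussian one. We may also assume $w\ne0$ and absorb the signs of the $\chi_a$ into $w$.

We define the matrices in the generality needed for odd $k$. Suppose that every term factors as $\chi_a=z_{a,1}\cdots z_{a,r}$ with $r\le k$. Here $z_{a,t}$ belongs to a list $\calZ_t$ of $n_t$ monomials, $n\le n_t\le2n\eta^{-k/2}$, and the maximum degrees of the lists sum to at most $k$. Declare each $t\in[r]$ to be \emph{left} or \emph{right}.

\begin{definition}[Kikuchi matrices]\label{def:kikuchi}
A row is a tuple $U=(U_t)_{t\le r}$ of subsets $U_t\subseteq\calZ_t$, of size $\ell$ for left $t$ and $\ell-1$ for right $t$. A column $V$ is defined in the same way with the two sizes exchanged. Let $y_U$ be the product of all monomials in $U$, and likewise $y_V$. Set $A_a(U,V)=1$ if the symmetric difference of $U_t$ and $V_t$ is $\{z_{a,t}\}$ for every $t$, and $A_a(U,V)=0$ otherwise.
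\end{definition}

The matrix $A_a$ has $\Delta=\prod_t\binom{n_t-1}{\ell-1}$ nonzero entries, at most one in each row and column, and $y_Uy_V=\chi_a$ at each of them. Let $N$ and $N'$ be the numbers of rows and columns. Then $\log(N+N')\le C_kL$, and
\begin{equation}\label{eq:density}
\frac\Delta N=\prod_{t\text{ left}}\frac{\ell}{n_t}\prod_{t\text{ right}}\frac{n_t-\ell+1}{n_t}\ge2^{-k}\prod_{t\text{ left}}\frac\ell{n_t},
\qquad
\frac\Delta{N'}\ge2^{-k}\prod_{t\text{ right}}\frac\ell{n_t}.
\end{equation}

\begin{lemma}\label{lem:onestep}
If $\prod_{t\text{ left}}\ell/n_t$ and $\prod_{t\text{ right}}\ell/n_t$ are both at least $\frac12\eta^{k/2}$, then $\E\SoS(f)\le C_k\|w\|\sqrt{L\eta^{-k/2}}$.
\end{lemma}

\begin{proof}
Normalize $\|w\|=1$. Let $\deg(U)=\sum_{a,V}w_a^2A_a(U,V)$ and $\Lambda(U,U)=\deg(U)+\Delta/N$. Define $\Lambda'$ on columns in the same way, using $N'$. Both matrices have trace $2\Delta$. Put $M_a=w_a\Lambda^{-1/2}A_a\Lambda'^{-1/2}$. The matrix $\sum_aw_ag_aA_a$ represents $\Delta f$, so Fact~\ref{fact:kikuchi} gives $\SoS(f)\le2\|\sum_ag_aM_a\|$.

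The matrix $\sum_aM_aM_a^\top$ is diagonal, with entries at most $\frac{\deg(U)}{\Lambda(U,U)}\cdot\frac{N'}\Delta\le\frac{N'}\Delta$. Similarly $\|\sum_aM_a^\top M_a\|\le N/\Delta$. Now apply Fact~\ref{fact:tropp} and \eqref{eq:density}.
\end{proof}

For even $k$, take $\calZ_t=\{y^{(t)}_i\}_{i\in[n]}$ and declare half of the lists to be left. Lemma~\ref{lem:onestep} then proves Proposition~\ref{prop:classical}.

\appendix

\section{Certifying Semirandom XOR for Odd $k$}\label{sec:odd}

In this appendix we prove Proposition~\ref{prop:classical} for $k=2h+1\ge3$. Normalize $\|w\|^2=n$, and define the \emph{weight} of a set of terms as the sum of their $w_a^2$. Call coordinates $1,\dots,h$ left, coordinates $h+1,\dots,2h$ right, and coordinate $k$ the \emph{root}.

\subsection{Removing heavy terms}

Let $P$ be a nonempty set of left coordinates or a nonempty set of right coordinates. A \emph{$P$-class} consists of all terms with prescribed variables at the root and at the coordinates in $P$. It is \emph{heavy} if its weight exceeds $\eta^{|P|-1/2}$. There are at most $n\eta^{1/2-|P|}$ heavy $P$-classes. Assign each term that lies in a heavy class to one such $P$.

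Consider the terms assigned to $P$, and suppose by symmetry that $P$ is on the left. Merge the root and the coordinates in $P$ into one left list, with one monomial per heavy class. Pad it with constant monomials to length $\lceil n\eta^{1/2-|P|}\rceil$. The left product in Lemma~\ref{lem:onestep} is at least $\frac12\eta^{|P|+1/2}\eta^{h-|P|}=\frac12\eta^{k/2}$, and the right product is $\eta^h\ge\eta^{k/2}$. So that lemma bounds the contribution of these terms.

There are fewer than $2^{h+1}$ choices of $P$. We may therefore assume that $f$ has no heavy class and has total weight at most $n$. In particular, every $w_a^2$ is less than $1$.

\subsection{Cauchy--Schwarz and decoupling}

For each root variable, greedily pack its terms into buckets, closing a bucket once its weight reaches $1$. This gives at most $2n$ buckets $G$, each of weight at most $2$. Let $\tilde\chi_a$ be $\chi_a$ without its root variable, and define
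\[
f_G(g)=\sum_{a\in G}w_ag_a\tilde\chi_a,\qquad Q(g,g')=\sum_Gf_G(g)f_G(g').
\]
The Cauchy--Schwarz inequality for pseudo-expectations gives $\SoS(f)^2\le2n\SoS(Q(g,g))$.

Let $g'$ be an independent copy of $g$. The polynomial $\E Q(g',g')$ is a constant between $0$ and $n$. Moreover $Q(g,g)-Q(g',g')=Q(g+g',g-g')$ is distributed as $2Q(g,g')$. By Jensen's inequality,
\[
\E\SoS(f)^2\le2n\big(n+2\,\E\SoS(Q(g,g'))\big).
\]
Since $n\le L\eta^{-k/2}$, it suffices to prove
\begin{equation}\label{eq:goal}
\E\SoS(Q(g,g'))\le C_kL\eta^{-k/2}.
\end{equation}

\subsection{Edge deletion}

Let $A_a$ be the matrix of Definition~\ref{def:kikuchi} for $\tilde\chi_a$, with $h$ left and $h$ right lists of length $n$. Here $N=N'$. For a row $U$, let $\deg_G(U)=\sum_{a\in G}\sum_Vw_a^2A_a(U,V)$, and define $\deg_G(V)$ for columns in the same way.

Fix $a\in G$ and choose a uniformly random nonzero entry $(U,V)$ of $A_a$. The sets $U_t$ are independent. For left $t$, the set $U_t$ contains any given variable other than $z_{a,t}$ with probability $(\ell-1)/(n-1)\le\eta$. So if $a'\in G$ agrees with $a$ on exactly the set $P$ of left coordinates, then row $U$ of $A_{a'}$ is nonzero with probability at most $\eta^{h-|P|}$. Since no class is heavy,
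\[
\E\deg_G(U)\le2\eta^h+\sum_{P\ne\varnothing}\eta^{|P|-1/2}\eta^{h-|P|}\le2^{h+1}\eta^{h-1/2}.
\]
The same holds for $V$. Put $\theta=2^{h+3}\eta^{h-1/2}$. By Markov's inequality, at least half of the nonzero entries of $A_a$ have both degrees at most $\theta$. Let $B_a$ keep exactly $\Delta'=\lceil\Delta/2\rceil$ of those entries. From now on we compute $\deg_G$ using the $B_a$, so that $\deg_G\le\theta$ on every row and column.

The matrix
\[
M=\sum_G\sum_{a,a'\in G}w_aw_{a'}\,g_ag'_{a'}\,B_a\otimes B_{a'}
\]
represents $\Delta'^2Q(g,g')$, with row and column monomials of degree at most $2k\ell$. Put $\bar d=2n\Delta'^2/N^2$. Let $\Lambda$ be diagonal, with entry $\bar d+\sum_G\deg_G(U)\deg_G(U')$ at the row $(U,U')$, and define $\Lambda'$ on columns in the same way. The squared weights of the buckets sum to at most $2n$, so both traces are at most $4n\Delta'^2$. With $\widetilde M=\Lambda^{-1/2}M\Lambda'^{-1/2}$, Fact~\ref{fact:kikuchi} gives
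\begin{equation}\label{eq:QM}
\SoS(Q(g,g'))\le4n\|\widetilde M\|.
\end{equation}

\subsection{Bounding the spectral norm}

\begin{lemma}\label{lem:trace}
For every integer $r\ge1$, we have $\E\tr(\widetilde M\widetilde M^\top)^r\le N^2\big(2r/\bar d+4r^2\theta^2/\bar d^{\,2}\big)^r$.
\end{lemma}

\begin{proof}
Expand the trace as a sum over closed walks of length $2r$ that alternate between rows and columns. Step $i$ carries two labels $a_i,a_i'$ from a common bucket, and these labels determine the next vertex. The step has weight $w_{a_i}w_{a_i'}g_{a_i}g'_{a_i'}$, divided by the entry of $\Lambda$ or $\Lambda'$ at its starting vertex.

By Wick's formula, the expectation is a sum over pairs $(\pi,\pi')$ of perfect matchings of $[2r]$, in which $a_i=a_{\pi(i)}$ and $a'_i=a'_{\pi'(i)}$. Each matched pair of labels contributes a factor $w_a^2$. We charge this factor to the earlier step and call the label \emph{new} there. All contributions are nonnegative.

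Fix $(\pi,\pi')$, and let $c$ be the number of cycles of $\pi\cup\pi'$, counting a shared edge as a cycle. The bucket is constant along each cycle. Choose the starting vertex in $N^2$ ways and reveal the steps in order.
\begin{itemize}
\item At the first step of a cycle, both labels are new. The total weight of all choices from a vertex $(U,U')$ is $\sum_G\deg_G(U)\deg_G(U')$ divided by the diagonal entry there, which is at most $1$.
\item At any other step, the bucket is known. Summing over a new label contributes at most $\theta$, an old label is determined, and the normalization contributes at most $1/\bar d$.
\end{itemize}
There are $2r-c$ steps of the second kind, and they contain $2r-2c$ new labels. So $(\pi,\pi')$ contributes at most
\[
N^2\theta^{2r-2c}\bar d^{\,-(2r-c)}=N^2(\theta/\bar d)^{2r}z^c,\qquad z=\bar d/\theta^2 .
\]

For fixed $\pi$ we have $\sum_{\pi'}z^c=z(z+2)\cdots(z+2r-2)\le(z+2r)^r$. This follows by induction on $r$: the $\pi'$-partner of a given point either closes a cycle, or is one of $2r-2$ points that merge two edges of $\pi$ into one. There are at most $(2r)^r$ choices of $\pi$, and the lemma follows.
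\end{proof}

\begin{proof}[Proof of \eqref{eq:goal}]
Take $r=\lceil\log N\rceil\le C_kL$. By \eqref{eq:density}, $\bar d\ge n\eta^{2h}/C_k$. Lemma~\ref{lem:trace} gives
\[
\E\|\widetilde M\|\le C_k\left(\frac{L}{n\eta^{2h}}+\frac{L^2}{n^2\eta^{2h+1}}\right)^{1/2}.
\]
Since $L\ge n\eta$, the second term dominates. Thus $\E\|\widetilde M\|\le C_kL\eta^{-k/2}/n$, and \eqref{eq:QM} gives \eqref{eq:goal}. This completes the proof of Proposition~\ref{prop:classical}.
\end{proof}

\end{document}
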